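\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aleq}{\lesssim}
\newcommand{\subsubset}{\subset\subset}
\newcommand{\laps}[1]{(-\Delta)^{\frac{#1}{2}}}

\title[A short proof of nonlocal Calder\'on--Zygmund estimates]{A short proof of the Calder\'on--Zygmund estimates for nonlocal PDE with continuous kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
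We give a short proof of the interior regularity theorem of Mengesha, Schikorra and Yeepo for the equation
\[
\int_\Omega\int_\Omega K(x,y)\frac{(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{n+2s}}\,dx\,dy=\int_{\R^n} f_1\laps{2s-t}\varphi+f_2\,\varphi .
\]
For $s\le t<\min\{2s,1\}$ and $2\le q<\infty$, it states that data in $L^q$ give a solution in $H^{t,q}_{loc}$. Their H\"older condition on $K$ is replaced by continuity at the diagonal.

The main observation is that, by the triangle inequality, the bilinear form is dominated by the integral of a product of two Strichartz square functions. One can therefore freeze the coefficient directly in $H^{t,q}$, and a Neumann series gives the whole gain of differentiability in one step.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction and statement of the main result}

Let $s\in(0,1)$ and let $\Omega\subseteq\R^n$ be open, $n\ge1$. This note concerns the interior regularity of solutions to $\mathcal L^s_\Omega u=f$, where
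\[
\langle\mathcal L^s_\Omega u,\varphi\rangle:=\int_\Omega\int_\Omega K(x,y)\frac{(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{n+2s}}\,dx\,dy,
\qquad u,\varphi\in W^{s,2}(\Omega).
\]
As usual, $W^{s,2}(\Omega)$ is normed by the sum of the $L^2(\Omega)$-norm and the Gagliardo seminorm on $\Omega$. The coefficient $K:\R^n\times\R^n\to\R$ is measurable and symmetric. We assume that there are $\lambda>0$ and a function $\omega$ with $\omega(r)\to0$ as $r\to0$ such that, for all $z\in\R^n$ and $r>0$,
\begin{equation}\label{eq:K}
|K|\le\frac1\lambda,\qquad K(z,z)\ge\lambda,\qquad |K(x,y)-K(z,z)|\le\omega(r)\quad\text{for }x,y\in B(z,r).
\end{equation}
Away from the diagonal $K$ may be discontinuous and may change sign.

\begin{definition}
Let $\Omega_1\subseteq\Omega$ be open, $s\le t<2s$ and $f_1,f_2\in L^2(\R^n)$. A function $u\in W^{s,2}(\Omega)$ solves $\mathcal L^s_\Omega u=\laps{2s-t}f_1+f_2$ in $\Omega_1$ if
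\begin{equation}\label{eq:pde}
\langle\mathcal L^s_\Omega u,\psi\rangle=\int_{\R^n}f_1\laps{2s-t}\psi\,dx+\int_{\R^n}f_2\,\psi\,dx\qquad\forall\psi\in C_c^\infty(\Omega_1).
\end{equation}
\end{definition}

\begin{theorem}\label{th:main}
Let $s\in(0,1)$, $s\le t<\min\{2s,1\}$ and $2\le q<\infty$, and let $K$ satisfy \eqref{eq:K}. Suppose that $u\in W^{s,2}(\Omega)$ solves \eqref{eq:pde} with $f_1,f_2\in L^q(\Omega_1)\cap L^2(\R^n)$, and put
\[
N:=\|u\|_{W^{s,2}(\Omega)}+\sum_{i=1}^2\bigl(\|f_i\|_{L^q(\Omega_1)}+\|f_i\|_{L^2(\R^n)}\bigr).
\]
Then $\laps{t}\tilde u\in L^q_{loc}(\Omega_1)$ for every extension $\tilde u\in L^2(\R^n)$ of $u$, and for every $\Omega'\subsubset\Omega_1$,
\begin{equation}\label{eq:main}
\|\laps{t}\tilde u\|_{L^q(\Omega')}\le C\bigl(N+\|\tilde u\|_{L^2(\R^n\setminus\Omega)}\bigr).
\end{equation}
Here $C=C(n,s,t,q,\lambda,\omega,\Omega',\Omega_1)$.
\end{theorem}

This contains the main theorem of Mengesha, Schikorra and Yeepo \cite[Theorem 1.2]{MSY}. Their kernels satisfy the first two conditions in \eqref{eq:K} and the H\"older condition $|K(z,x)-K(z,y)|\le\Lambda|x-y|^\alpha$. By symmetry, the third condition follows with $\omega(r)=2\Lambda r^\alpha$.

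The estimate in \cite{MSY} has right-hand side $CN$ and does not specify the extension. We recover it from \eqref{eq:main} for the extension by zero, and for every extension with $\|\tilde u\|_{L^2}\aleq\|u\|_{W^{s,2}(\Omega)}$. For an arbitrary extension the last term in \eqref{eq:main} cannot be omitted, since one may add to $\tilde u$ a large bump supported outside $\overline\Omega$. As in \cite[Theorem 6.2]{MSY}, the constant depends on the set in which the equation holds.

Let us compare with earlier work. For measurable uniformly elliptic kernels, a small gain of differentiability and integrability was discovered by Kuusi, Mingione and Sire \cite{KMS}. Auscher, Bortz, Egert and Saari \cite{ABES} reproved it by inverting $1+\mathcal L^s_{\R^n}$ on a scale of Sobolev spaces, a point of view that we share. The proof of the large gain in \cite{MSY} compares $\mathcal L^s_{\R^n}$ with $\laps{2s-t}K(z,z)\laps{t}$. It requires a commutator estimate, proved by a kernel analysis in nine regions, a regularity theory for the comparison operator, a localization in three stages, and an iteration in both $t$ and $q$.

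Two later papers are closest to ours. Yeepo, Lewkeeratiyutkul, Khomrutai and Schikorra \cite{YLKS} showed that for any bounded $K$ the operator $(-\Delta)^{-\frac{2s-t}{2}}\mathcal L^s_{\R^n}(-\Delta)^{-\frac t2}$ is a Calder\'on--Zygmund operator, by estimating its kernel in twenty-seven regions. They deduced a global estimate for almost constant $K$. Thus the boundedness of the form that follows from our Proposition~\ref{pr:bilinear}, and a homogeneous version of our Proposition~\ref{pr:neumann}, are due to them. Fall, Mengesha, Schikorra and Yeepo \cite{FMSY} treated a large class of continuous kernels by freezing the coefficient, cutting off, and applying a fixed point argument on a torus. We follow the same general plan. Their conclusion is $u\in W^{t,q}_{loc}$, which for $q>2$ is weaker than $u\in H^{t,q}_{loc}$.

Uniformly positive kernels of VMO type, which we do not cover, have been treated by level set methods. Nowak \cite{Nowak1,Nowak2} obtained $W^{t,q}$-estimates, and Li, Wang and Zhou \cite{LWZ} obtained $H^{s,q}$-estimates, corresponding to $t=s$.

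We now describe the proof. To freeze the coefficient one needs the bound
\[
|\langle\mathcal L^s_{\R^n}v,\varphi\rangle|\aleq\|K\|_{L^\infty}\|v\|_{H^{t,p}}\|\varphi\|_{H^{2s-t,p'}}.
\]
H\"older's inequality gives it only with Gagliardo norms, and these are the wrong norms when $p\ne2$. Instead, for $|x-y|<r$, we bound $|v(x)-v(y)|$ by the means of differences of $v$ at scale $r$ around $x$ and $y$. This inequality is familiar from the theory of Haj\l asz gradients, see \cite{KYZ}. Inserted into the bilinear form, it produces the square functions of Strichartz \cite{Str} in three lines. This replaces the kernel analysis of \cite{MSY} and \cite{YLKS}. The second simplification is that the single identity \eqref{eq:identity} cuts off the solution and replaces the kernel at the same time, so the localization leaves only two error terms.

Section~\ref{s:prelim} collects the textbook facts that we use; no result of the papers on nonlocal equations cited above is needed. The bilinear estimate is proved in Section~\ref{s:bilinear} and applied to almost constant kernels in Section~\ref{s:neumann}. Section~\ref{s:local} contains the localization, and Section~\ref{s:proof} the proof of Theorem~\ref{th:main}.

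\section{Preliminaries and notation}\label{s:prelim}

Implicit constants in $\aleq$ may depend on $n$, the exponents, $\lambda$, $\omega$, and the balls and cutoff functions at hand. Norms with no domain indicated are taken over $\R^n$. For $a\in\R$ and $1<p<\infty$, the Bessel potential space $H^{a,p}$ has the norm $\|(1-\Delta)^{a/2}v\|_{L^p}$, and $p'=p/(p-1)$. We use the following standard facts, see \cite[Chapter 6]{BL}, \cite{Tri} and \cite[Sections 3 and 5]{DPV}.

\begin{itemize}
\item[(F1)] $C_c^\infty(\R^n)$ is dense in $H^{a,p'}$, and $(H^{a,p'})^*=H^{-a,p}$.
\item[(F2)] By Mikhlin's theorem, $\|\laps{a}v\|_{L^p}\aleq\|v\|_{H^{a,p}}$ for $a>0$. Moreover, for $c>0$ and all $a$, the operator $1+c(-\Delta)^s:H^{a,p}\to H^{a-2s,p}$ is an isomorphism. Its inverse is the Fourier multiplier $(1+c|\xi|^{2s})^{-1}$, whatever $a$ and $p$ are.
\item[(F3)] $H^{a,p}\hookrightarrow H^{\sigma,\tilde p}$ if $1<p\le\tilde p<\infty$ and $\frac1p-\frac1{\tilde p}\le\frac{a-\sigma}{n}$.
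\item[(F4)] Multiplication by $\eta\in C_c^\infty(\R^n)$ is bounded on $H^{a,p}$. We have $H^{s,2}=W^{s,2}(\R^n)$, and $\|\eta u\|_{H^{s,2}}\le C(n,s,\eta,\Omega_1)\|u\|_{W^{s,2}(\Omega_1)}$ for $\eta\in C_c^\infty(\Omega_1)$.
\item[(F5)] If $0<a<1$ and $v\in L^2$ vanishes in an open set, then in that set
\[
\laps{a}v(x)=-c_{n,a}\int_{\R^n}\frac{v(y)}{|x-y|^{n+a}}\,dy .
\]
\end{itemize}

Define the means of differences and the associated square function by
\[
m_rv(x):=\frac1{r^n}\int_{B(x,r)}|v(x)-v(y)|\,dy,\qquad
S_av(x):=\Bigl(\int_0^\infty\bigl(r^{-a}m_rv(x)\bigr)^2\,\frac{dr}r\Bigr)^{1/2}.
\]
We need one half of Strichartz's classical characterization of $H^{a,p}$. For completeness we include the usual Littlewood--Paley proof.

\begin{lemma}[Strichartz \cite{Str}]\label{la:str}
If $0<a<1$ and $1<p<\infty$, then $\|S_av\|_{L^p}\aleq\|v\|_{H^{a,p}}$.
\end{lemma}

\begin{proof}
Let $v=\sum_{j\ge0}v_j$ be the Littlewood--Paley decomposition. Thus $\hat v_j$ is supported in $\{|\xi|\le2^{j+1}\}$, we have $\|(\sum_j|2^{ja}v_j|^2)^{1/2}\|_{L^p}\aleq\|v\|_{H^{a,p}}$, and the series converges absolutely a.e. Let $\M$ be the Hardy--Littlewood maximal operator. Since $v_j=2^{jn}\phi(2^j\cdot)*v_j$ for a fixed Schwartz function $\phi$, we have $|\nabla v_j|\aleq2^j\M v_j(x)$ on $B(x,2^{-j})$. Together with the trivial bound $m_rv_j\aleq\M v_j$, this gives $m_rv_j\aleq\min\{2^jr,1\}\M v_j$. Hence
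\[
r^{-a}m_rv\aleq\sum_{j\ge0}k(2^jr)\,2^{ja}\M v_j,\qquad k(\rho):=\min\{\rho^{1-a},\rho^{-a}\}.
\]
Both $\sup_r\sum_jk(2^jr)$ and $\int_0^\infty k(\rho)\frac{d\rho}\rho$ are finite, so Cauchy--Schwarz yields $(S_av)^2\aleq\sum_j(2^{ja}\M v_j)^2$. The Fefferman--Stein theorem \cite{FS}, that $\M$ is bounded on $L^p(\ell^2)$, finishes the proof.
\end{proof}

\section{A bilinear estimate}\label{s:bilinear}

We write $\delta v:=v(x)-v(y)$ and, for a bounded measurable kernel $R$,
\[
\E_R(v,\varphi):=\int_{\R^n}\int_{\R^n}R(x,y)\frac{\delta v\,\delta\varphi}{|x-y|^{n+2s}}\,dx\,dy .
\]
The errors caused by cutoff functions will be controlled by
\[
Dv(x):=\int_{\R^n}\min\{1,|x-y|\}\frac{|\delta v|}{|x-y|^{n+2s}}\,dy .
\]
Let $J:=(\max\{0,2s-1\},\min\{2s,1\})$. This interval is centered at $s$, and $a\in J$ means exactly that $a$ and $2s-a$ both lie in $(0,1)$.

\begin{proposition}\label{pr:bilinear}
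Let $a\in J$, $b=2s-a$ and $1<p<\infty$. For $v\in H^{a,p}$ and $\varphi\in H^{b,p'}$,
\begin{equation}\label{eq:bilinear}
\int_{\R^n}\int_{\R^n}\frac{|\delta v|\,|\delta\varphi|}{|x-y|^{n+2s}}\,dx\,dy\aleq\int_{\R^n}S_av\,S_b\varphi\,dx\aleq\|v\|_{H^{a,p}}\|\varphi\|_{H^{b,p'}}
\end{equation}
and
\begin{equation}\label{eq:D}
\|Dv\|_{L^p}\aleq\|v\|_{H^{a,p}}.
\end{equation}
\end{proposition}

\begin{proof}
If $|x-y|<r$, then $B(\frac{x+y}2,\frac r2)\subset B(x,r)\cap B(y,r)$. Averaging the inequality $|\delta v|\le|v(x)-v(z)|+|v(y)-v(z)|$ over $z$ in this ball, we get
\[
|\delta v|\aleq m_rv(x)+m_rv(y).
\]
Therefore, by symmetry in $x$ and $y$,
\[
\iint_{|x-y|<r}|\delta v|\,|\delta\varphi|\,dx\,dy\aleq\int_{\R^n}m_rv(x)\int_{B(x,r)}|\delta\varphi|\,dy\,dx=r^n\int_{\R^n}m_rv\;m_r\varphi\,dx .
\]
Since
\begin{equation}\label{eq:layer}
|x-y|^{-n-2s}=(n+2s)\int_{|x-y|}^\infty r^{-n-2s}\,\frac{dr}r,
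\end{equation}
the left-hand side of \eqref{eq:bilinear} is at most a constant times
\[
\int_{\R^n}\int_0^\infty(r^{-a}m_rv)(r^{-b}m_r\varphi)\,\frac{dr}r\,dx\le\int_{\R^n}S_av\,S_b\varphi\,dx .
\]
H\"older's inequality and Lemma~\ref{la:str} now give \eqref{eq:bilinear}. Similarly, \eqref{eq:layer} and Cauchy--Schwarz give
\[
Dv\aleq\int_0^\infty\min\{1,r\}\,r^{-2s}m_rv\,\frac{dr}r\le\Bigl(\int_0^\infty\min\{1,r\}^2r^{-2b}\,\frac{dr}r\Bigr)^{1/2}S_av .
\]
The last integral is finite because $0<b<1$, and \eqref{eq:D} follows from Lemma~\ref{la:str}.
\end{proof}

\section{Calder\'on--Zygmund theory for almost constant kernels}\label{s:neumann}

From now on $s$ and $t$ are as in Theorem~\ref{th:main}, and $b:=2s-t$. Then $t,b\in J$. The next argument is the classical one of summing a Neumann series in two spaces at once, compare \cite{Mey} and \cite{YLKS}.

\begin{proposition}\label{pr:neumann}
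Let $1<p<\infty$. There is $\eps=\eps(n,s,t,p)>0$ with the following property. Suppose that $\|G-1\|_{L^\infty(\R^n\times\R^n)}\le\eps$, that $w\in H^{s,2}$, and that for some $\Theta\ge0$
\[
\Bigl|\E_G(w,\varphi)+\int_{\R^n}w\,\varphi\,dx\Bigr|\le\Theta\,\|\varphi\|_{H^{b,p'}}\qquad\forall\varphi\in C_c^\infty(\R^n).
\]
Then $w\in H^{t,p}$ and $\|w\|_{H^{t,p}}\aleq\Theta$.
\end{proposition}

\begin{proof}
For bounded $R$ and $v\in H^{s,2}$, let $L_Rv\in H^{-s,2}$ be the functional $\varphi\mapsto\E_R(v,\varphi)$. By Plancherel's theorem, $L_1=c(-\Delta)^s$ with $c=c(n,s)>0$. Put
\[
A:=1+L_1,\qquad T:=-A^{-1}L_{G-1}.
\]
By \eqref{eq:bilinear} and (F1), $L_{G-1}$ has norm $\aleq\eps$ both from $H^{s,2}$ to $H^{-s,2}$ and from $H^{t,p}$ to $H^{-b,p}$. By (F2) we can therefore fix $\eps$ so small that $T$ has norm at most $\frac12$ on $H^{s,2}$ and on $H^{t,p}$.

Let $F:=w+L_Gw\in H^{-s,2}$. The hypothesis and (F1) say that $\|F\|_{H^{-b,p}}\aleq\Theta$. Hence $g:=A^{-1}F$ belongs to $H^{s,2}\cap H^{t,p}$, and $\|g\|_{H^{t,p}}\aleq\Theta$. From $F=Aw+L_{G-1}w$ we get $w=g+Tw$, so $w=\sum_{k\ge0}T^kg$ in $H^{s,2}$. The same series converges absolutely in $H^{t,p}$, where its sum has norm at most $2\|g\|_{H^{t,p}}$.
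\end{proof}

\section{From the local to a global equation}\label{s:local}

Let $K$, $u$, $f_1$, $f_2$, $q$ and $N$ be as in Theorem~\ref{th:main}, and extend $u$ by zero outside $\Omega$. Fix $\sigma\in J$ with $\sigma<s$, for instance $\sigma=s^2$.

\begin{proposition}\label{pr:local}
Let $B=B(z,\rho)$ with $2B:=B(z,2\rho)\subsubset\Omega_1$. Let $\eta\in C_c^\infty(B)$, and let $\zeta\in C_c^\infty(\Omega_1)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $2B$. Define $\tilde K:=K$ on $B\times B$ and $\tilde K:=K(z,z)$ elsewhere. If $2\le p\le q$ and $\zeta u\in H^{\sigma,p}$, then
\begin{equation}\label{eq:local}
|\E_{\tilde K}(\eta u,\varphi)|\aleq\bigl(N+\|\zeta u\|_{H^{\sigma,p}}\bigr)\|\varphi\|_{H^{b,p'}}\qquad\forall\varphi\in C_c^\infty(\R^n).
\end{equation}
\end{proposition}

\begin{proof}
We compare $\E_{\tilde K}(\eta u,\varphi)$ with $\langle\mathcal L^s_\Omega u,\eta\varphi\rangle$. Both integrals converge absolutely, by (F4) and Cauchy--Schwarz.

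First we test \eqref{eq:pde} with $\psi=\eta\varphi$. By (F5), $|\laps{b}\psi(x)|\aleq\|\psi\|_{L^1}|x-z|^{-n-b}$ for $x\notin2B$. Splitting the integrals at $2B$ and using (F2) and (F4), we find
\begin{equation}\label{eq:rhs}
|\langle\mathcal L^s_\Omega u,\eta\varphi\rangle|\aleq\sum_{i=1}^2\|f_i\|_{L^p(2B)}\|\psi\|_{H^{b,p'}}+\|f_1\|_{L^2}\|\psi\|_{L^1}\aleq N\|\varphi\|_{H^{b,p'}}.
\end{equation}

Next, with $K_\Omega:=K\chi_{\Omega\times\Omega}$,
\[
\E_{\tilde K}(\eta u,\varphi)-\langle\mathcal L^s_\Omega u,\eta\varphi\rangle=\int_{\R^n}\int_{\R^n}\frac{\Phi(x,y)}{|x-y|^{n+2s}}\,dx\,dy,
\]
where $\Phi:=\tilde K\,\delta(\eta u)\,\delta\varphi-K_\Omega\,\delta u\,\delta(\eta\varphi)$. The function $\Phi$ is symmetric and vanishes unless $x\in B$ or $y\in B$, so it suffices to integrate $2|\Phi|$ over $x\in B$, $y\in\R^n$. The product rule $\delta(\eta v)=v(x)\,\delta\eta+\eta(y)\,\delta v$ gives
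\begin{equation}\label{eq:identity}
\Phi=\delta\eta\,\bigl(\tilde K\,u(x)\,\delta\varphi-K_\Omega\,\varphi(x)\,\delta u\bigr)+(\tilde K-K_\Omega)\,\eta(y)\,\delta u\,\delta\varphi .
\end{equation}
For $x\in B$ the last term is zero: either $y\in B$ and $\tilde K=K_\Omega$, or $y\notin B$ and $\eta(y)=0$. Since $|\delta\eta|\aleq\min\{1,|x-y|\}$, we conclude that
\begin{equation}\label{eq:errors}
\bigl|\E_{\tilde K}(\eta u,\varphi)-\langle\mathcal L^s_\Omega u,\eta\varphi\rangle\bigr|\aleq\int_B\bigl(|u|\,D\varphi+|\varphi|\,Du\bigr)\,dx .
\end{equation}
For $x\in B$ we have $u(x)=(\zeta u)(x)$ and
\[
Du(x)\le D(\zeta u)(x)+\int_{|x-y|\ge\rho}\frac{|u(y)|}{|x-y|^{n+2s}}\,dy\aleq D(\zeta u)(x)+N .
\]
So the right-hand side of \eqref{eq:errors} is at most a constant times
\[
\|\zeta u\|_{L^p}\|D\varphi\|_{L^{p'}}+\bigl(\|D(\zeta u)\|_{L^p}+N\bigr)\|\varphi\|_{L^{p'}}.
\]
Apply \eqref{eq:D} to $\varphi\in H^{b,p'}$ and to $\zeta u\in H^{\sigma,p}$, which is allowed because $b,\sigma\in J$. Together with \eqref{eq:rhs}, this proves \eqref{eq:local}.
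\end{proof}

\section{The regularity theory: Proof of Theorem~\ref{th:main}}\label{s:proof}

Let $P(a,p)$ be the statement that
\[
\|\eta u\|_{H^{a,p}}\le C_\eta N\qquad\text{for every }\eta\in C_c^\infty(\Omega_1),
\]
where $C_\eta$ depends only on $\eta$, $\Omega_1$, $n$, $\lambda$, $\omega$ and the exponents.

\medskip
\noindent\underline{Step 1: Differentiability.} We claim that $P(\sigma,p)$ implies $P(t,p)$ for $2\le p\le q$.

Take $\eps$ from Proposition~\ref{pr:neumann}. By a partition of unity we may assume that $\eta\in C_c^\infty(B)$, where $B=B(z,\rho)$, $2B\subsubset\Omega_1$ and $\omega(\rho)\le\eps\lambda$. Let $\zeta$ and $\tilde K$ be as in Proposition~\ref{pr:local}, and put $G:=\tilde K/K(z,z)$. Then $|G-1|\le\eps$ by \eqref{eq:K}, and $\eta u\in H^{s,2}$ by (F4). From \eqref{eq:local} and $P(\sigma,p)$ we get, for all $\varphi\in C_c^\infty(\R^n)$,
\[
\Bigl|\E_G(\eta u,\varphi)+\int_{\R^n}\eta u\,\varphi\,dx\Bigr|\le\frac1\lambda|\E_{\tilde K}(\eta u,\varphi)|+\|\eta u\|_{L^p}\|\varphi\|_{L^{p'}}\aleq N\|\varphi\|_{H^{b,p'}}.
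\]
Proposition~\ref{pr:neumann} yields $\|\eta u\|_{H^{t,p}}\aleq N$, as claimed.

\medskip
\noindent\underline{Step 2: Integrability.} Since $\sigma<s$, the statement $P(\sigma,2)$ holds by (F4). Choose $2=p_0\le p_1\le\dots\le p_L=q$ with $\frac1{p_k}-\frac1{p_{k+1}}\le\frac{t-\sigma}n$. Step 1 and the Sobolev embedding (F3) give
\[
P(\sigma,p_k)\ \Longrightarrow\ P(t,p_k)\ \Longrightarrow\ P(\sigma,p_{k+1}).
\]
Thus $P(\sigma,q)$ holds, and by Step 1 so does $P(t,q)$.

\medskip
\noindent\underline{Conclusion.} Let $\Omega'\subsubset\Omega_1$, and take $\eta\in C_c^\infty(\Omega_1)$ with $\eta=1$ in a neighborhood of $\overline{\Omega'}$. For any extension $\tilde u\in L^2(\R^n)$ we have $\tilde u=\eta u+(1-\eta)\tilde u$. By (F2) and $P(t,q)$,
\[
\|\laps{t}(\eta u)\|_{L^q}\aleq N .
\]
By (F5) and Cauchy--Schwarz,
\[
\|\laps{t}\bigl((1-\eta)\tilde u\bigr)\|_{L^\infty(\Omega')}\aleq\|\tilde u\|_{L^2}\le N+\|\tilde u\|_{L^2(\R^n\setminus\Omega)}.
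\]
As $\Omega'$ is bounded, these two estimates give \eqref{eq:main}. \qed

\end{document}
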